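\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\PV}{\mathrm{P.V.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The evolution of the fractional mean curvature]
{A short proof of the evolution equation\\ for the fractional mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of S\'aez and Valdinoci
on the evolution of the fractional mean curvature along the fractional mean
curvature flow. The nonintegrable part of the integrand is removed by an
infinitesimal rotation, whose contribution vanishes exactly. A single barrier
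then shows that strict positivity of the fractional mean curvature is
preserved, for compact and noncompact solutions at once.
\end{abstract}
\maketitle

\section{Introduction}

Nonlocal versions of the perimeter and of the mean curvature have received
much attention since the work~\cite{CRS}. The corresponding geometric motion
was first studied in a weak sense (see~\cite{Imb,CS,CMP}). Its smooth
solutions were investigated by S\'aez and Valdinoci in~\cite{SV}, and their
existence for short times was proved in~\cite{JL}.

Let $n\ge2$ and $s\in(0,1)$, and write
\[
c:=s(1-s),\qquad K(z):=|z|^{-n-s},\qquad \tilde\chi_E:=1-2\chi_E .
\]
The fractional perimeter of a smooth open set $E\subset\R^n$ is
$P_s(E):=c\int_E\int_{\R^n\setminus E}K(y-x)\,dy\,dx$, and its fractional
mean curvature at $x\in\partial E$ is
\begin{equation}\label{Hs}
H_s(x,E):=c\lim_{\delta\searrow0}\int_{\R^n\setminus B_\delta(x)}
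\tilde\chi_E(y)\,K(y-x)\,dy .
\end{equation}
We consider sets $E_t$ whose boundaries $\Gamma_t$, with outer normal $\nu$
and surface measure $\sigma$, move by
\begin{equation}\label{flow}
\partial_t x\cdot\nu=-H_s .
\end{equation}

For the classical mean curvature flow, the identity
$\partial_tH=\Delta H+|A|^2H$ shows that mean convexity is preserved
(see~\cite{Hui}). The central result of~\cite{SV}, found in Section~4.2 there,
is its nonlocal counterpart: along the normal trajectories of~\eqref{flow},
\[
\frac{\partial_tH_s}{2s(1-s)}(x)
=\PV\int_{\Gamma_t}\frac{H_s(y)-H_s(x)}{|x-y|^{n+s}}\,d\sigma(y)
+H_s(x)\int_{\Gamma_t}\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\sigma(y).
\]
In~\cite[Section~5]{SV} it is deduced that the condition $H_s>0$ is preserved.
We give a new proof of both results, including the other assertions stated
together with the evolution equation. The comparison principle and the
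estimates for graphs and star-shaped sets in~\cite{SV} are separate results,
which we neither use nor reprove.

Several derivations of the equation are known. In~\cite{SV} the integral
in~\eqref{Hs} is split by a moving cylinder and the two parts are
differentiated separately. The linearization of $H_s$ had been computed
in~\cite[Appendix~B]{DPW}, by subtracting a moving half-space; see also the
second variation formula in~\cite[Section~6]{FFMMM}. The shortest derivation
we know, and the closest to ours, is that of Julin and La~Manna
\cite[Section~3]{JL}, who regularize the kernel and differentiate the
resulting volume integral. We take this step from them. They give no details
on the removal of the regularization, which is where the difficulty lies. The
limiting integrand is not integrable, and one has to show that the derivatives
converge uniformly in time, and that their limit is the principal value. The
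usual method is to write the surface as a graph, use the oddness of the leading
term, and estimate the errors coming from the kernel, the area element and the
excised region.

Here all of this is replaced by an exact identity. Seen from a frame that
travels with $x$ and turns with $\nu(x)$, the normal velocity of the surface
vanishes to second order at $x$, and this makes the integral absolutely
convergent. Turning the frame costs nothing, because a rotation about $x$ has
zero flux against every radial kernel. Hence the limit follows from dominated
convergence, for sharp and continuous truncations alike, with no expansion of
the kernel or of the area element.

The ingredients of this observation are familiar. Rigid motions are the
classical source of Jacobi fields, and the subtraction of a first order term
on the unit ball imitates the usual compensated formula for the fractional
Laplacian in $\R^n$. A frame turning with the normal already appears
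in~\cite{SV}, where it carries a cylinder and so produces boundary terms.
Rotations are also used in~\cite{CN}, to differentiate the curvature of radial
graphs over a sphere.

As for positivity, \cite{SV} treats compact and noncompact solutions
separately. The first case uses a sliding lemma and the second a compactly
supported barrier. We use the standard device of a barrier that tends to
$-\infty$ at infinity. By letting it be positive near one point, we get strict
positivity in both cases from one touching argument.

Section~\ref{sec:sym} contains the two cancellations that we need. The
evolution equations are proved in Section~\ref{sec:evo} (see
Theorem~\ref{main}), and the preservation of positivity in
Section~\ref{sec:pos} (see Theorem~\ref{pos}).

\section{Two symmetries of the kernel}\label{sec:sym}

In this section $E$ is a fixed smooth open set, $\Gamma:=\partial E$ and
$x\in\Gamma$. Here and in the rest of the paper we abbreviate $z:=y-x$.

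By a \emph{cutoff} we mean a bounded, compactly supported, radial Borel
function $k$ with $0\le k\le K$. For $\e\in(0,1)$ we will use the Lipschitz
cutoff
\[
k_\e:=\big(\min\{K,\e^{-n-s}\}-\e^{n+s}\big)_+,
\qquad\text{and we set}\qquad
H_s^\e(x,E):=c\int_{\R^n}\tilde\chi_E(y)\,k_\e(z)\,dy .
\]
As $\e\searrow0$, the functions $k_\e$ increase to $K$, locally uniformly away
from the origin.

The first cancellation comes from a reflection and is well known
(compare~\cite[Lemma~1]{Imb}).

\begin{lemma}\label{reflection}
Suppose that $E$ has an interior and an exterior tangent ball of radius $\rho$
at $x$. Then $|H_s(x,E)|\le C(n,s)\rho^{-s}$, and $H_s^\e(x,E)\to H_s(x,E)$ at
a rate depending only on $n$, $s$ and $\rho$.
\end{lemma}

\begin{proof}
The map $z\mapsto-z$ exchanges the two balls, so their contributions to
$H_s^\e$, and to the truncated integrals in~\eqref{Hs}, cancel. The remaining
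region is $D:=\{2\rho\,|z\cdot\nu(x)|\le|z|^2\}$. It covers a fraction at most
$C\min\{1,r/\rho\}$ of the sphere $\{|z|=r\}$, whence
$\int_DK\le C\rho^{-s}$. Therefore $H_s=c\int_D\tilde\chi_EK$ and
$|H_s-H_s^\e|\le c\int_D(K-k_\e)\to0$.
\end{proof}

The second cancellation comes from a rotation, and it is the key point of the
paper.

\begin{lemma}\label{rotation}
Let $f$ be smooth on $\Gamma$, with $f(x)=0$ and
$\int_{\Gamma\setminus B_1(x)}|f(y)|K(z)\,d\sigma(y)<\infty$. Let $g$ be the
tangential gradient of $f$ at $x$, and define
\[
Az:=(g\cdot z)\,\nu(x)-(\nu(x)\cdot z)\,g,\qquad
f^*(y):=f(y)-\chi_{B_1}(z)\,Az\cdot\nu(y).
\]
Then $f^*(y)=O(|z|^2)$ as $y\to x$, and
\begin{equation}\label{exact}
\int_\Gamma f(y)\,k(z)\,d\sigma(y)=\int_\Gamma f^*(y)\,k(z)\,d\sigma(y)
\qquad\text{for every cutoff $k$.}
\end{equation}
Moreover,
\begin{equation}\label{pv}
\PV\int_\Gamma f(y)\,K(z)\,d\sigma(y)=\int_\Gamma f^*(y)\,K(z)\,d\sigma(y),
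\end{equation}
and the integral on the right converges absolutely.
\end{lemma}

\begin{proof}
Since $Az\cdot\nu(x)=g\cdot z$, for $|z|<1$ we have
\begin{equation}\label{taylor}
f^*(y)=\big(f(y)-g\cdot z\big)-Az\cdot\big(\nu(y)-\nu(x)\big)=O(|z|^2).
\end{equation}
As $|z|^2K(z)=|z|^{-(n-1)+(1-s)}$, the function $f^*K$ is integrable on
$\Gamma$.

The matrix $A$ is skew-symmetric, so the field $\theta(|z|^2)Az$ is divergence
free for every $\theta\in C_c^\infty(\R)$. The divergence theorem in $E$ gives
\[
\int_\Gamma\theta(|z|^2)\,Az\cdot\nu(y)\,d\sigma(y)=0 .
\]
A locally finite measure on $\R$ that annihilates $C_c^\infty(\R)$ is zero, so
the same identity holds for all bounded Borel $\theta$ with compact support.
Choosing $\theta(|z|^2)=\chi_{B_1}(z)k(z)$ we obtain~\eqref{exact}. Finally,
\eqref{pv} follows by taking $k=K\chi_{\{\delta\le|z|\le R\}}$
in~\eqref{exact} and letting $R\to\infty$ and $\delta\to0$.
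\end{proof}

\section{The evolution of the nonlocal quantities}\label{sec:evo}

In this section we let the set move. We call $E_t$ a \emph{smooth family} if,
locally in space and time, $E_t=\{\phi(\cdot,t)<0\}$ for a smooth function
$\phi$ with $\nabla\phi\ne0$ on $\{\phi=0\}$. Its normal velocity is
$V=-\partial_t\phi/|\nabla\phi|$, and a \emph{smooth solution}
of~\eqref{flow} is a smooth family with $V=-H_s$. Every smooth curve
$x_t\in\Gamma_t$ satisfies $\dot x_t\cdot\nu=V$. Through each point there
passes, for a short time, a \emph{normal trajectory}, that is, such a curve
with $\dot x_t=V\nu$. We will use the classical transport formula
\begin{equation}\label{transport}
\frac{d}{dt}\int_{E_t}\eta\,dy=\int_{\Gamma_t}\eta\,V\,d\sigma
\qquad\text{for all }\eta\in C_c(\R^n).
\end{equation}

The family is \emph{compact} if $\Gamma_t$ stays in a bounded set on compact
time intervals. In the noncompact case the integrals in the evolution equation
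must converge at infinity. This is left implicit in~\cite{SV}, and we express
it as
\begin{equation}\label{tail}
\lim_{R\to\infty}\int_{\Gamma_t\setminus B_R}\frac{1+|V(y)|}{|y|^{n+s}}\,
d\sigma(y)=0\qquad\text{locally uniformly in $t$.}
\end{equation}
This condition is automatic for compact families and for the uniformly $C^2$
solutions of Section~\ref{sec:pos}. Remark~\ref{notail} describes what holds
without it.

\subsection{Curvature and perimeter}

We first differentiate $H_s$ along an arbitrary motion.

\begin{proposition}\label{variation}
Let $E_t$ be a smooth family satisfying~\eqref{tail}, and let
$x=x_t\in\Gamma_t$ be a smooth curve. Then $t\mapsto H_s(x_t,E_t)$ is of class
$C^1$, and
\begin{equation}\label{var}
\frac{d}{dt}H_s(x_t,E_t)
=2c\;\PV\int_{\Gamma_t}\frac{\dot x_t\cdot\nu(y)-V(y)}{|x_t-y|^{n+s}}\,
d\sigma(y).
\end{equation}
\end{proposition}

\begin{proof}
Let $f_t(y):=\dot x_t\cdot\nu(y)-V(y)$, so that $f_t(x_t)=0$. We have
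\[
H_s^\e(x_t,E_t)=c\int_{\R^n}k_\e-2c\int_{E_t-x_t}k_\e ,
\]
and the sets $E_t-x_t$ have normal velocity $-f_t(y)$ at the point $y-x_t$.
Hence~\eqref{transport} and~\eqref{exact} give
\begin{equation}\label{vareps}
\frac{d}{dt}H_s^\e(x_t,E_t)=2c\int_{\Gamma_t}f_t(y)\,k_\e(z)\,d\sigma(y)
=2c\int_{\Gamma_t}f_t^*(y)\,k_\e(z)\,d\sigma(y).
\end{equation}
The middle term is continuous in $t$. The last term converges to
$2c\int_{\Gamma_t}f_t^*K\,d\sigma$, which is the right hand side
of~\eqref{var} by~\eqref{pv}.

This convergence is uniform on compact time intervals. Indeed, on such an
interval the bound~\eqref{taylor} and the bound
$\sigma(\Gamma_t\cap B_r(x_t))\le Cr^{n-1}$, $r\le1$, are uniform by
smoothness. So the integral of $|f_t^*|K$ over $\{|z|<r\}$ is at most
$Cr^{1-s}$. Its integral over $\{|z|>R\}$ is uniformly small by~\eqref{tail},
and in between $k_\e\to K$ uniformly. Since $H_s^\e\to H_s$ by
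Lemma~\ref{reflection}, the claim follows.
\end{proof}

We can now prove the evolution equations of~\cite{SV}.
Formula~\eqref{gradient} goes back to~\cite[Proposition~2.1]{CFSW}. For the
first variation of $P_s$, see also~\cite[Section~6]{FFMMM}.

\begin{theorem}\label{main}
Let $E_t$ be a smooth solution of~\eqref{flow}.
\begin{enumerate}
\item[(i)] If~\eqref{tail} holds, then along normal trajectories
\begin{equation}\label{evolution}
\begin{split}
\frac{\partial_tH_s}{2s(1-s)}(x)
&=\PV\int_{\Gamma_t}
\frac{(\partial_tx-\partial_ty)\cdot\nu(y)}{|x-y|^{n+s}}\,d\sigma(y)\\
&=\PV\int_{\Gamma_t}\frac{H_s(y)-H_s(x)}{|x-y|^{n+s}}\,d\sigma(y)
+H_s(x)\int_{\Gamma_t}\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\sigma(y).
\end{split}
\end{equation}
\item[(ii)] For every vector $\tau$ tangent to $\Gamma_t$ at $x$,
\begin{equation}\label{gradient}
\frac{\tau\cdot\nabla^\Gamma H_s(x)}{s(1-s)}
=(n+s)\,\PV\int_{\R^n}\tilde\chi_{E_t}(y)\,
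\frac{(y-x)\cdot\tau}{|x-y|^{n+s+2}}\,dy .
\end{equation}
\item[(iii)] If the solution is compact, then
$\displaystyle\partial_tP_s(E_t)=-\int_{\Gamma_t}H_s^2\,d\sigma\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $V(y)=\partial_ty\cdot\nu(y)$, the first equality is~\eqref{var}.
For the second, insert $V=-H_s$ and $\partial_tx=-H_s(x)\nu(x)$. The numerator
becomes
\[
H_s(y)-H_s(x)\,\nu(x)\cdot\nu(y)
=\big(H_s(y)-H_s(x)\big)+H_s(x)\big(1-\nu(x)\cdot\nu(y)\big).
\]
The last integral in~\eqref{evolution} converges absolutely, because
$1-\nu(x)\cdot\nu(y)=\frac12|\nu(x)-\nu(y)|^2$.

(ii) Fix $t$ and write $E=E_t$. Modifying $E$ away from $x$ changes both sides
of~\eqref{gradient} by the same amount, as one sees by differentiating under
the integral sign. So we may assume that $E$ is bounded. Apply
Proposition~\ref{variation} to the constant family $E$ and to a curve on
$\partial E$ with velocity $\tau$ at $x$. By~\eqref{vareps} and the divergence
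theorem, the left hand side of~\eqref{gradient} is the limit of
\[
2\int_{\partial E}k_\e(z)\,\tau\cdot\nu(y)\,d\sigma(y)
=-\int_{\R^n}\tilde\chi_E(y)\,\tau\cdot\nabla k_\e(z)\,dy
=(n+s)\int_{\{\e<|z|<1/\e\}}\frac{\tilde\chi_E(y)\,z\cdot\tau}{|z|^{n+s+2}}\,dy .
\]

(iii) Passing to complements if necessary, we may assume that $E_t$ is
bounded. Then $P_s(E_t)$ is finite, since
$|E_t\setminus(E_t-z)|\le C\min\{1,|z|\}$. It is the increasing limit of
\[
P^\e(t):=c\int_{E_t}\int_{\R^n\setminus E_t}k_\e(y-x)\,dy\,dx
=c\,|E_t|\int_{\R^n}k_\e-c\int_{E_t}\int_{E_t}k_\e(y-x)\,dy\,dx .
\]
Using~\eqref{transport} in each variable, we find
$\partial_tP^\e=\int_{\Gamma_t}VH_s^\e\,d\sigma$. By Lemma~\ref{reflection},
this converges locally uniformly in $t$ to
$\int_{\Gamma_t}VH_s\,d\sigma=-\int_{\Gamma_t}H_s^2\,d\sigma$.
\end{proof}

\begin{remark}\label{notail}
Let $\zeta\in C_c^\infty(\R^n)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$
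on $B_1$. If $K$ and $k_\e$ are multiplied by $\zeta(z/R)$, the proof of
Proposition~\ref{variation} needs no assumption at infinity, and $H_s$ changes
by at most $CR^{-s}$. Thus, for \emph{every} smooth solution,
\eqref{evolution} holds in the sense of distributions in $t$, with the right
hand side understood as the limit of these truncations as $R\to\infty$.
\end{remark}

\subsection{The contribution of a small cylinder}

The theorem in~\cite{SV} also records three estimates on the cylinder used in
its proof. We have not needed them, but they follow directly from Taylor's
formula, and we include them for completeness.

Let $x_t$ be a normal trajectory of a smooth solution, let $\nu_t:=\nu(x_t)$,
and let $M_t$ be a linear isometry from $\R^{n-1}$ onto the tangent space at
$x_t$, depending smoothly on $t$. In the coordinates
$y=x_t+M_t\xi+\lambda\nu_t$, the set $E_t$ is a smooth subgraph
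$\{\lambda<u(\xi,t)\}$ near $x_t$. Put $\Pi_t:=\{\lambda\ge0\}$ and
$h(r,\varphi,t):=u(r\varphi,t)/r$ for $\varphi\in S^{n-2}$. For small $R$, let
$H_s^{\rm sing}$ be the contribution to~\eqref{Hs} of the cylinder
$\{|\xi|<R,\ |\lambda|<R\}$.

\begin{proposition}\label{cylinder}
The function $r^{-1-s}(1+h^2)^{-\frac{n+s}2}\,\partial_th$ is integrable on
$(0,R)\times S^{n-2}$. Moreover, as $R\to0$, we have
$\partial_tH_s^{\rm sing}=O(R^{1-s})$ and
\[
\int_{S^{n-2}}\int_{-1}^1(\chi_{E_t}+\chi_{\Pi_t})
(x_t+RM_t\varphi+R\mu\nu_t)\,
\frac{\mu\,M_t\varphi\cdot\nabla^\Gamma H_s(x_t)}{(1+\mu^2)^{\frac{n+s}2}}\,
d\mu\,d\varphi=O(R).
\]
\end{proposition}

\begin{proof}
Both $u$ and $\nabla_\xi u$ vanish at $\xi=0$ for all $t$. Hence $u$ and
$\partial_tu$ are $O(|\xi|^2)$, that is, $h$ and $\partial_th$ are $O(r)$. So
the function in the first claim is $O(r^{-s})$. Subtracting the half-space
$\{\lambda<0\}$, which contributes nothing, we get
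\[
H_s^{\rm sing}=-2c\int_{S^{n-2}}\int_0^Rr^{-1-s}\int_0^{h(r,\varphi,t)}
\frac{d\mu}{(1+\mu^2)^{\frac{n+s}2}}\,dr\,d\varphi ,
\]
and the second claim follows by differentiating under the integral sign. In
the last claim we may replace $\chi_{E_t}+\chi_{\Pi_t}$ by
$\chi_{E_t}+\chi_{\Pi_t}-1$, since the other factor is odd in $\mu$. The new
integrand vanishes unless $|\mu|\le|h(R,\varphi,t)|=O(R)$.
\end{proof}

\section{Preservation of positivity}\label{sec:pos}

In this section we apply~\eqref{evolution} to the sign of $H_s$. We say that a
solution is \emph{uniformly $C^2$} on $[0,T]$ if there is $\rho>0$ with the
following property. For every $t\in[0,T]$ and $x\in\Gamma_t$, the set $E_t$
coincides in $B_\rho(x)$ with the subgraph, over the tangent plane at $x$, of
a function whose Hessian is bounded by $1/\rho$. A compact smooth solution has
this property on every compact time interval.

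\begin{theorem}\label{pos}
Let $E_t$, $t\in[0,T]$, be a smooth solution of~\eqref{flow} which is compact
or, more generally, uniformly $C^2$. If $H_s>0$ on $\Gamma_0$, then $H_s>0$ on
$\Gamma_t$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
The constants $C$, $C_0$, $\Lambda$ and $M$ below depend only on $n$, $s$ and
$\rho$. By assumption, for $x,y\in\Gamma_t$ and $r>0$,
\[
|\nu(y)-\nu(x)|\le C|z|,\qquad|\nu(x)\cdot z|\le C|z|^2,\qquad
\sigma(\Gamma_t\cap B_r(x))\le C\max\{r^{n-1},r^n\},
\]
and $|H_s|\le C$ by Lemma~\ref{reflection}. Summing over dyadic annuli, we
obtain~\eqref{tail} and
\begin{equation}\label{moment}
\int_{\Gamma_t}\min\{|z|^2,|z|^{s/2}\}\,K(z)\,d\sigma(y)\le C .
\end{equation}
Thus~\eqref{evolution} holds, and it reads $\partial_tH_s=LH_s+qH_s$, where
\[
Lv(x):=2c\;\PV\int_{\Gamma_t}\big(v(y)-v(x)\big)K(z)\,d\sigma(y)
\qquad\text{and}\qquad 0\le q\le\Lambda .
\]
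The function $w:=e^{-\Lambda t}H_s$ then satisfies
$\partial_tw=Lw-(\Lambda-q)w$.

Fix $t_1\in(0,T]$ and $x_1\in\Gamma_{t_1}$, and let
$\psi(y):=(1+|y-x_1|^2)^{s/4}$. The first and second derivatives of $\psi$ are
bounded, and $|\psi(y)-\psi(x)|\le|z|^{s/2}$. By~\eqref{taylor}, the function
$f:=\psi-\psi(x)$ satisfies $|f^*|\le C\min\{|z|^2,|z|^{s/2}\}$.
Hence~\eqref{pv} and~\eqref{moment} give a constant $C_0$ such that
\[
|L\psi|\le C_0\qquad\text{and}\qquad|H_s|\,|\nabla\psi|\le C_0 .
\]
Set $M:=2C_0+\Lambda+1$. It is enough to prove that $w(x_1,t_1)>0$ when
$t_1\le1/M$, since the argument can then be repeated on finitely many
consecutive time intervals.

Consider the barrier
\[
b(y,t):=\delta\,\big(2-\psi(y)-Mt\big)\le\delta ,
\]
where $\delta>0$ is so small that $H_s>\delta$ on the compact set
$\Gamma_0\cap\{\psi\le2\}$. Then $w>b$ on $\Gamma_0$. We claim that $w>b$ on
$\Gamma_t$ for all $t\le t_1$.

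Suppose not. Since $w$ is bounded and continuous, and $b\to-\infty$ at spatial
infinity, there are a first time $\bar t>0$ and a point
$\bar x\in\Gamma_{\bar t}$ at which $w=b$. On $\Gamma_{\bar t}$ we have
$w\ge b$, so at $(\bar x,\bar t)$
\[
Lw\ge Lb\ge-\delta C_0\qquad\text{and}\qquad
(\Lambda-q)w=(\Lambda-q)b\le\Lambda\delta .
\]
Differentiating along the normal trajectory through $(\bar x,\bar t)$, we find
\[
0\ge\frac{d}{dt}(w-b)
=Lw-(\Lambda-q)w+\delta\big(M-H_s\,\nu\cdot\nabla\psi\big)
\ge\delta\,(M-2C_0-\Lambda)=\delta ,
\]
which is a contradiction. This proves the claim, and therefore
$w(x_1,t_1)>\delta(1-Mt_1)\ge0$.
\end{proof}

\begin{remark}
We did not assume that $H_s$ has a positive lower bound on $\Gamma_0$. Also,
the equation is used only for $t>0$, so at the initial time it suffices that
the surfaces and $H_s$ be continuous. For a compact solution on a half-open
interval $[0,T)$, one applies Theorem~\ref{pos} on each $[0,T']$ with $T'<T$.
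\end{remark}

\end{document}
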